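\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf e}
\newcommand{\fq}{f^{\mathbf q}}
\newcommand{\fa}{f^{\mathbf a}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calU}{\mathcal U}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}

\title{The discrete Gaussian Free Field with correlated disordered pinning:\\ a first order transition on $\Z^d$, $d\geq5$}
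\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete Gaussian Free Field on $\Z^d$, pinned by a square-well potential whose rewards form a stationary random field with a finite range of dependence. For independent rewards and $d\geq3$, the free energy is known to vanish quadratically at the critical point. We show that arbitrarily weak correlations destroy this picture. If neighbouring rewards are positively correlated, the critical point moves and, for $d\geq5$, the transition is of first order at every intensity of the disorder. This follows from a dichotomy: for $d\geq5$, either the critical point is that of the independent model, or the density of pinned sites jumps. For negatively correlated Gaussian rewards and $d\geq3$, the transition is continuous, and the exponent $2$ is replaced by twice the Green function of the simple random walk at the origin.
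\end{abstract}

\section{The model}

Let $d\geq3$ and $\Lambda_N=\{0,\dots,N-1\}^d$. Given $a,b>0$, $h\in\R$ and an environment $\ee=(e_x)_{x\in\Z^d}$, the pinned field in $\Lambda=\Lambda_N$ has law
\begin{equation}\label{model}
\frac1{Z_\Lambda^{\ee}}\exp\Big(-\calH_\Lambda(\varphi)+\sum_{x\in\Lambda}(b\,e_x+h)\,\delta_x\Big)\prod_{x\in\Lambda}d\varphi_x,
\qquad \delta_x=\mathbf 1_{[|\varphi_x|\leq a]}.
\end{equation}
Here $\varphi=0$ outside $\Lambda$, and $\calH_\Lambda(\varphi)=\frac1{4d}\sum(\varphi_x-\varphi_y)^2$, the sum running over the edges that meet $\Lambda$. A site with $\delta_x=1$ is called a \emph{contact}.

We assume that the environment is of one of the following two types.
\begin{itemize}
\item[(G)] It is a centred stationary Gaussian field whose covariance $K(x)=\E(e_0e_x)$ has finite support.
\item[(B)] It is given by $e_x=\Gamma\big((W_{x+y})_{y\in D}\big)$, where $D\subset\Z^d$ is finite, $\Gamma$ is bounded and measurable, and the $W_x$ are i.i.d.
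\end{itemize}
In both cases there is $R_0$ such that the restrictions of $\ee$ to sets at distance more than $R_0$ are independent.

The model \eqref{model} was introduced for i.i.d.\ environments by Coquille and Mi\l o\'s \cite{CM}. Two of their questions are whether disorder makes the transition smoother, and whether an environment with a finite range of dependence behaves differently. For i.i.d.\ environments the first question was answered positively by Giacomin and Lacoin \cite{GL18,GL22}: the pure transition is of first order, and the disordered one is of second order. Short range correlations are usually expected to be irrelevant for critical behaviour. We prove that here they change the critical exponent, and that they can remove the smoothing altogether.

\section{Results}

Let $Z^0_\Lambda$ be the partition function without potential. The quenched and annealed free energies are
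\[
\fq(h)=\lim_{N\to\infty}N^{-d}\,\E\log\frac{Z^\ee_{\Lambda_N}}{Z^0_{\Lambda_N}},\qquad
\fa(h)=\lim_{N\to\infty}N^{-d}\log\frac{\E Z^\ee_{\Lambda_N}}{Z^0_{\Lambda_N}}.
\]
The limits exist by the usual subadditivity argument (see \cite{CM} for the independent case). We do not use this fact, and the reader may take upper limits along powers of $2$. The function $\fq$ is convex, non-decreasing and non-negative, and its derivative is the density of contacts. The critical point is $h_c=\inf\{h:\fq(h)>0\}$.

As in \cite{CM}, put
\[
\ell=\log\E\,e^{be_0+h},\qquad \gamma_x=e^{be_x+h-\ell}.
\]
Let $h_1$ be the value of $h$ at which $\ell=0$, so that $\ell=h-h_1$. By \cite{GL18}, $h_1$ is the critical point of the i.i.d.\ model with the same one-site law.

Let $G$ be the Green function of the simple random walk, $\sigma^2=G(0,0)$, and let $\pi_d=1-\sigma^{-2}$ be the return probability. We set
\[
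\theta=\frac2{1+\pi_d}\in(1,2),\qquad\text{so that}\qquad\frac{\theta}{\theta-1}=2\sigma^2 .
\]

\subsection{A first order transition}

Our main result holds for every environment of type (G) or (B), and for all $a,b>0$.

\begin{theorem}\label{thm:main}
Let $d\geq5$. Then $-\infty<h_c\leq h_1$. If $h_c<h_1$, the transition is of first order: there is $c>0$ such that
\[
\fq(h)\geq c\,(h-h_c)\qquad\text{for all }h\geq h_c .
\]
\end{theorem}

The hypothesis $h_c<h_1$ can be checked on nearest neighbours. Let
\[
\chi=\sum_{x\sim0}\mathrm{Cov}(\gamma_0,\gamma_x).
\]
In case (G) we have $\chi=\sum_{x\sim0}(e^{b^2K(x)}-1)$.

\begin{theorem}\label{thm:shift}
Let $d\geq3$. If $\chi>0$, then $h_c<h_1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq5$ and $\chi>0$. Then the transition is of first order. If moreover $\ee$ is of type \textup{(G)} and $\sum_xK(x)>0$, then the annealed critical point is strictly smaller than $h_c$.
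\end{corollary}

\subsection{A new critical exponent}

\begin{theorem}\label{thm:neg}
Let $d\geq3$ and let $\ee$ be of type \textup{(G)}. Assume that $K(x)\leq0$ for all $x\neq0$, and that $K(\mathbf i)<0$ for some unit vector $\mathbf i$. Then $h_c=h_1$ and
\[
\fq(h)=(h-h_c)^{2\sigma^2+o(1)}\qquad\text{as }h\downarrow h_c .
\]
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Take $e_x=W_x+\alpha W_{x+\mathbf i}$, with $W$ i.i.d.\ standard Gaussian, and $d\geq5$. For any $b>0$, the critical exponent of $\fq$ is $1$ if $\alpha>0$, it is $2$ if $\alpha=0$ (by \cite{GL18}), and it is $2\sigma^2>2$ if $\alpha<0$. The last exponent is about $2.31$ for $d=5$, and about $3.03$ for $d=3$.

\item The three cases have a common heuristic explanation. Lifting the field to a large height $u$ costs nothing. A site is then a contact with probability about $p=e^{-u^2/2\sigma^2}$, and two neighbours are both contacts with probability about $p^\theta\gg p^2$. The free energy of such a flat interface is roughly $\ell p+\frac12\chi p^\theta-Cp^2$. When $\chi>0$, the maximizer of this expression jumps.

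This computation does not settle the order of the transition. The interface could break into regions of different heights, selected by the environment, and this is how disorder rounds first order transitions in low dimensions. Excluding such states is the main task of the proof.

\item We do not obtain the first order transition for $d=3,4$. For $\chi>0$ in these dimensions, we prove only the shift of the critical point.
\end{enumerate}
\end{rem}

\section{Related results and open problems}

\subsection{Known results about pinning models}

\subsubsection{Models on $\Z$}

For pinning models based on a renewal process, Giacomin and Toninelli \cite{GT06} proved that i.i.d.\ disorder makes the transition at least of second order. Poisat \cite{Poi13} studied Gaussian environments of finite range, for which the annealed critical point depends on the correlations. The smoothing inequality survives summable Gaussian correlations under mild assumptions, as shown by Berger \cite{Ber13}. For recent work on the localized phase of these models, see \cite{GLZ26}.

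\subsubsection{Models on $\Z^d$, $d\geq2$}

The results we know of concern independent environments. Coquille and Mi\l o\'s \cite{CM} proved that $\fq<\fa$ whenever $\fa>0$. For $d\geq3$, Giacomin and Lacoin \cite{GL18} showed that the quenched and annealed critical points both equal $h_1$, and that $\fq(h)\leq C(h-h_1)^2$. They later obtained the sharp asymptotics $\fq(h)\sim(h-h_1)^2/(2\,\mathrm{Var}\,\gamma_0)$ \cite{GL22}. For $d=2$, Lacoin \cite{Lac19} proved that the critical points again coincide and that the transition is of infinite order. Corollary \ref{cor} shows that neither the smoothing nor the equality of the critical points extends to finite range environments.

The lower bound in Section \ref{sec:low} follows the strategy of \cite{GL18,GL22}: we lift the field and use a finite range decomposition.

\subsection{Known results about first order transitions with disorder}

Imry and Ma \cite{IM75} compared the random energy $r^{d/2}$ available in a region of size $r$ with the cost of changing the state in that region. Aizenman and Wehr \cite{AW90} proved that disorder rounds first order transitions when $d\leq2$. For $d\geq3$, phase coexistence survives weak disorder in the random field Ising model \cite{BK88,DZ24}, and in more general contour models with a symmetry between the phases \cite{CZLZ25}.

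Our model has no such symmetry and no small parameter, and we have no description of its pinned phase. We compare $r^{d/2}$ with the elastic cost $r^{d-2}$ of a change of height, which explains the condition $d\geq5$.

\subsection{Open problems}

\begin{itemize}
\item \textbf{Dimensions three and four.} We expect Corollary \ref{cor} to hold there, at least for small $b$. A proof should use a surface tension, of order $r^{d-1}$, in place of the elastic cost.

\item \textbf{Dimension two.} In view of \cite{AW90} the transition should be continuous. Do the quenched and annealed critical points coincide for every finite range environment?

\item \textbf{Description at the critical point.} When $h_c<h_1$, a pinned state should coexist at $h_c$ with a delocalized one. Which of them is selected by zero boundary conditions?

\item \textbf{Long range environments.} How slowly can correlations decay before rare favourable regions restore a continuous transition?
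\end{itemize}

\section{Proofs}

The proof of Theorem \ref{thm:main} has two parts. In Section \ref{sec:flat} we show that, for $h<h_1$, an interface held flat at a large height has a free energy strictly below the equilibrium value. In Section \ref{sec:main} we show that if many sites were high in equilibrium, the field could be rearranged into such a flat interface at a negligible cost. Hence half of the sites stay at bounded height as long as $\fq>0$. The other results are proved in Section \ref{sec:low}.

\subsection{Preliminaries}\label{sec:prel}

We work on the torus $\T=(\Z/N\Z)^d$, where $N$ is a power of $2$, and write $V=N^d$. The environment on $\T$ is defined by the same covariance $K$ or the same function $\Gamma$. A \emph{cube} is a cell of a dyadic partition of $\T$. The constants $c,C$ may depend on $d,a,b$, on the law of $\ee$ and on a compact set containing $h$. We write $|\cdot|$ for the Euclidean norm, and
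\[
p(t)=e^{-t^2/2\sigma^2}.
\]

Let $\calH=\frac12\langle\varphi,(I-P)\varphi\rangle$ be the Hamiltonian on $\T$, where $P$ is the transition matrix of the simple random walk. Let $\mu$ be the Gaussian measure with density proportional to $\exp(-\calH(\varphi)-|\varphi|^2/2N)$. Its covariance converges to $G$ as $N\to\infty$. For a function $w:\R^\T\to[-\infty,\infty)$, put
\[
\calU(\varphi)=\sum_x(be_x+h)\delta_x,\qquad Z(w)=\mu\big(e^{\calU+w}\big),\qquad\Psi(w)=V^{-1}\,\E\log Z(w),\qquad F=\Psi(0).
\]
We write $\nu_w^\ee$ for the measure $e^{\calU+w}\mu/Z(w)$, and $\nu_w$ for the joint law of $(\ee,\varphi)$. If $w$ is a sum of single-site terms, then $\nu_w^\ee$ satisfies the FKG inequality.

We shall use three elementary facts. The first is the entropy inequality $\nu(\Phi)\leq\Ent(\nu|\mu)+\log\mu(e^\Phi)$.

The second concerns the part $\calH_{\mathcal E}$ of $\calH$ carried by a set $\mathcal E$ of edges. For any Gaussian measure $\mu'$ with constant mean and inverse covariance at least $I-P$, the normalized gradients have covariance at most the identity. Hence
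\begin{equation}\label{grad}
\mu'\big(e^{s\calH_{\mathcal E}}\big)\leq(1-s)^{-|\mathcal E|/2},\qquad 0\leq s<1 .
\end{equation}
If $w\leq0$ and $\Psi(w)\geq-1$, then $\E\,\Ent(\nu_w^\ee|\mu)\leq CV$, so \eqref{grad} gives
\begin{equation}\label{energy}
\nu_w(\calH)\leq CV .
\end{equation}

For the third, call a contact \emph{isolated} if there is no other contact within distance $R_0$. By independence there is $C_1$, not depending on $h$, such that for every $\varphi$
\begin{equation}\label{annealed}
\log\E\,e^{\calU(\varphi)}\leq\ell\cdot\#\{\text{contacts}\}+C_1\,\#\{\text{non-isolated contacts}\}.
\end{equation}
In particular $\fq\leq0$ when $\ell\leq-C_1$, so $h_c>-\infty$.

The next lemma says that, above the well, the interface is no more likely to bend than a free field. It holds for every environment, and refines the FKG comparison used in \cite[Lemma 4.1]{CM}.

\begin{lemma}[Comparison]\label{lem:comp}
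Let $u\geq a+1$, and let $g_x:\R\to[0,\infty)$ be even functions, non-decreasing on $\R_+$. Suppose that
\[
\Phi(\varphi)\leq\Phi'(\varphi\vee X)+\sum_xg_x(X_x-u)\qquad\text{for all }\varphi,X\in\R^\T.
\]
Then
\[
\log Z(\Phi)\leq\log Z(0)+\log\mu(e^{\Phi'})+\sum_x\mu\big(g_x(\varphi_x)\big)+CV\Big(\mu(|\varphi_0|\geq u-a)+\frac{u^2}N\Big).
\]
\end{lemma}

\begin{proof}
The four functions theorem \cite{AD78,KR80} states that if non-negative functions on $\R^\T$ satisfy $f_1(\varphi)f_2(X)\leq f_3(\varphi\wedge X)f_4(\varphi\vee X)$, then $\int f_1\int f_2\leq\int f_3\int f_4$. We apply it to the density of $\mu$ multiplied, respectively, by
\[
e^{\calU+\Phi},\qquad \prod_xe^{-g_x(X_x-u)}\mathbf 1_{[|X_x-u|<u-a]},\qquad e^{\calU},\qquad e^{\Phi'}.
\]
The hypothesis holds because $\calH(\varphi\wedge X)+\calH(\varphi\vee X)\leq\calH(\varphi)+\calH(X)$, and because $\varphi\wedge X$ and $\varphi$ have the same contacts when $X>a$.

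It remains to bound the second integral from below. By symmetry, shifting $X$ by $u$ costs at most a factor $e^{-u^2V/2N}$. By \v Sid\'ak's inequality \cite{Sid67}, the centred integral is at least $\prod_x\mu(e^{-g_x(\varphi_x)};|\varphi_x|<u-a)$. We conclude by Jensen's inequality, since conditioning on $|\varphi_x|<u-a$ decreases the mean of $g_x(\varphi_x)$.
\end{proof}

\begin{lemma}\label{lem:torus}
We have $\nu_0(\varphi_0^2)\leq C\log N$, and $F-N^{-d}\,\E\log(Z^\ee_{\Lambda_N}/Z^0_{\Lambda_N})\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:comp} with $u=C\sqrt{\log N}$, $\Phi=|\varphi\vee u|^2/8N$, $\Phi'=|\varphi|^2/4N$ and $g_x(s)=s^2/4N$. Jensen's inequality gives $\nu_0(\Phi)\leq CV\log N/N$. The first claim follows by translation invariance and the symmetry $\varphi\to-\varphi$.

In the box, Holley's inequality shows that \eqref{model} is dominated by the free field with boundary value $u$, conditioned to exceed $a$ everywhere. This event has probability at least $1/2$, so again each $\varphi_x^2$ has mean at most $C\log N$.

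Couple the two environments so that they agree away from the boundary of $\Lambda_N$. The two total Hamiltonians then differ by $|\varphi|^2/2N$ and by boundary terms. Under either Gibbs measure, the difference has mean $O(N^{d-1}\log N)$. Jensen's inequality in both directions, with and without potential, gives the second claim.
\end{proof}

The following is an instance of the rearrangement inequality for supermodular functions \cite{Tch80}. It bounds the free energy in an inhomogeneous deterministic potential by an average of homogeneous ones.

\begin{lemma}[Rearrangement]\label{lem:rear}
Let $w$ be a translation invariant sum of single-site terms, and let $g_1,\dots,g_j$ be non-decreasing functions. For a profile $t=(t_{x,i})_{x\in\T,\,i\leq j}$, put
\[
\Psi[t]=\Psi\Big(w+\sum_{x,i}t_{x,i}\,g_i(\varphi_x)\Big).
\]
For each $i$, list the $V$ numbers $t_{x,i}$ in increasing order. Let $t^{(n)}$ be the profile, constant in $x$, made of the $n$-th numbers of these lists. Then
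\[
\Psi[t]\leq V^{-1}\sum_{n=1}^V\Psi[t^{(n)}].
\]
\end{lemma}

\begin{proof}
By FKG, all second derivatives of $\Psi[\cdot]$ are non-negative. Hence $\Psi[t]+\Psi[t']\leq\Psi[t\wedge t']+\Psi[t\vee t']$. The $V$ translates of $t$ all have the same value of $\Psi$. Finitely many replacements of a pair by its minimum and maximum sort them in every coordinate, and the sorted family is $(t^{(n)})_n$.
\end{proof}

The last lemma is our form of the Imry--Ma estimate. A pattern selected by the environment can be imposed in an independent environment, at a cost controlled by its entropy.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $Y$ be a discrete function of $\varphi$, whose Shannon entropy under $\nu_w$ is at most $sV$. Let $\rho=V^{-1}\sum_x\nu_w(\delta_x)$. Then, for any functions $w_y$ with values in $[-\infty,\infty)$,
\[
\sum_y\nu_w(Y=y)\,\Psi(w+w_y)\geq\Psi(w)+V^{-1}\nu_w(w_Y)-s-C\sqrt{\rho s}.
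\]
\end{lemma}

\begin{proof}
The environment is a function of i.i.d.\ variables $W$; in case (G), write $\ee=K^{1/2}W$. Given $Y=y$, we couple $W$ with a copy $\tilde W$ having the unconditioned law. We take $\tilde W$ independent of $\varphi$ given $(W,Y)$.

Let $I_y$ be the relative entropy of the conditioned law of $W$ with respect to the unconditioned one. The mean of $I_Y$ is at most $sV$. In case (G), Talagrand's inequality \cite{Tal96} provides a coupling with $\E|W-\tilde W|^2\leq2I_y$. In case (B), Marton's inequality \cite{Mar96,Sam00} provides one with $\E\sum_x\mathbb P(W_x\neq\tilde W_x\,|\,W)^2\leq2I_y$. In both cases the environment $\tilde\ee$ built from $\tilde W$ is independent of $Y$, and
\[
\E\sum_x\E\big(|e_x-\tilde e_x|\,\big|\,W,Y\big)^2\leq CsV .
\]
Write $\tilde Z$ for partition functions in $\tilde\ee$. Restricting to $\{Y=y\}$ and using Jensen's inequality,
\[
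\log\tilde Z(w+w_y)\geq\log Z(w)+\log\nu_w^\ee(Y=y)+\nu_w^\ee\Big(w_y+b\sum_x(\tilde e_x-e_x)\delta_x\,\Big|\,Y=y\Big).
\]
Now take expectations. The second term has mean at least $-sV$. By the Cauchy--Schwarz inequality, the sum over $x$ contributes at least $-CV\sqrt{\rho s}$.
\end{proof}

\subsection{A flat interface is repelled}\label{sec:flat}

In Sections \ref{sec:flat} and \ref{sec:main} we assume $d\geq5$. We take $h$ in a compact subset of $(-\infty,h_1)$, on which $\ell\leq-c_0<0$. We suppose that $\fq(h)>0$, and let $N\to\infty$ along a sequence on which $F\to\fq(h)$. No constant depends on the value of $\fq(h)$, which only affects how large $N$ must be. The terms $o(1)$ are uniform over heights up to $2\log N$, and are eventually smaller than any fixed power of $F$.

Set $\tau(t)=\max(F,p(t))$.

\begin{proposition}\label{prop:flat}
For every small $\eps>0$ there is $\tau_0>0$ such that the following holds for $N$ large. If $0<t\leq2\log N$ and $m^2\leq\tau(t)\leq\tau_0$, then
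\[
\Psi\Big(-\frac{m^2}2|\varphi-t|^2\Big)\leq F-\frac{m^2}2\Big(\sigma^2+\frac12\tau(t)^{3\eps}\Big).
\]
\end{proposition}

The term $\sigma^2$ is the cost of the mass for a free field. The point of the proposition is the extra term.

\begin{proof}
Write $\tau=\tau(t)$. The left-hand side is convex in $m^2$ and equals $F$ at $m=0$. So it is enough to prove the inequality for the larger value $m^2=\tau^{1-2\eps}$. Put
\[
w=-\frac{m^2}2|\varphi-t|^2,\qquad\nu=\nu_w,\qquad u=(1-\eps)t,\qquad k=\eps t .
\]
Let $\mu'$ be the Gaussian measure proportional to $e^w\mu$. Its mean is $t-o(1)$, and its covariance satisfies
\[
G'(x,y)\leq C(1+|x-y|)^{2-d}e^{-cm|x-y|}.
\]
Let $\calG=V^{-1}\E\log\mu'(e^\calU)$. In Fourier variables, and since $d\geq5$,
\[
\Psi(w)-\calG=V^{-1}\log\mu(e^w)\leq-\tfrac12\sigma^2m^2+Cm^4+o(1).
\]
We shall prove that
\begin{equation}\label{goal}
\calG\leq-p(t)^{1+\eps}+C\tau^2 .
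\end{equation}
Whether $\tau=F$ or $\tau=p(t)$, this gives $\calG+Cm^4+o(1)\leq F-\frac14\tau^{1+\eps}$, which is the claim.

We fix a large power of two $L=L(\eps)$, and then take $\tau_0$ small. Thus $m$ is small and $t$ is large. Note also that $\log(1/\tau)\leq Ct^2$.

\paragraph{Step 1: the cost of prescribed low regions.}
Let $z\in[0,\infty)^\T$. We apply Lemma \ref{lem:comp} at height $u$, with
\[
\Phi=w+\langle z,t-\varphi\vee u\rangle,\qquad\Phi'=w+\langle z,t-\varphi\rangle,\qquad g_x(s)=z_x|s|+\tfrac12m^2s^2 .
\]
Its hypothesis holds because $|\varphi_x\vee X_x-\varphi_x\vee u|\leq|X_x-u|$ and $(\varphi_x\vee X_x-t)^2\leq(\varphi_x-t)^2+(X_x-u)^2$. We have $p(u-a)\leq m^2$ and $F\leq m^2$, and $\calG\geq-Cm^2$ by Jensen's inequality. Hence
\begin{equation}\label{subg}
\log\nu^\ee\big(e^{\langle z,t-\varphi\vee u\rangle}\big)\leq\tfrac12\langle z,G'z\rangle+C\sum_xz_x+\mathcal R,\qquad\E\mathcal R\leq Cm^2V,
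\end{equation}
where $\mathcal R$ depends on the environment but not on $z$.

Cubes of side $L$ are called \emph{blocks}. A block is \emph{low} if the average of $\varphi\vee u$ over it is at most $t-k/2$. For a power of two $R$, put
\[
x_R=m^2R^dL^{2-d}.
\]
We consider only $R\geq R_*$, where $R_*$ is the largest side with $x_R\leq1$. Thus $x_R\geq2^{-d}$. A cube of side $R$ is \emph{crowded} if it contains at least $x_R^{d/(d-2)}$ low blocks. This is a decreasing event, and it is possible only if $R\leq1/m$.

We claim that if a deterministic set $\calS$ contains a fraction $q$ of the cubes of side $R$, then
\begin{equation}\label{cost}
-\E\log\nu^\ee(\text{all cubes of }\calS\text{ are crowded})\geq c\,q\,m^2k^2V,
\end{equation}
with $c$ independent of $\eps$ and $L$.

Suppose first that $q\geq1/2$, and that all cubes of $\calS$ are crowded. In each of them, fix $v=\lceil x_R^{d/(d-2)}\rceil$ low blocks, and draw $n=\lceil x_R\rceil$ of these uniformly and independently. The total number $A=n|\calS|$ of draws is of order $m^2L^{2-d}V$. Let $z$ be $\alpha kL^{-2}$ times the sum of the indicators of the drawn blocks, where $\alpha>0$ is a small constant. Then
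\[
\sum_xz_x=\alpha kL^{d-2}A,\qquad\langle z,t-\varphi\vee u\rangle\geq\tfrac12\alpha k^2L^{d-2}A .
\]
Two drawn blocks whose centres are at distance $jL$ contribute at most $C\alpha^2k^2L^{d-2}\beta_j$ to $\langle z,G'z\rangle$, where $\beta_j=(1+j)^{2-d}e^{-cmLj}$. For a given draw, the expected sum of $\beta_j$ over all draws is bounded. Indeed, the draw itself gives $1$. Each of the $3^d$ nearest cubes gives at most $Cnv^{2/d-1}\leq C$. The remaining cubes together give at most $Cn(L/R)^d(mL)^{-2}\leq C$. So some outcome satisfies
\[
\langle z,G'z\rangle\leq C\alpha^2k^2L^{d-2}A .
\]
There are at most $R^{dA}\leq e^{Ct^2A}$ possible vectors $z$. By a union bound and \eqref{subg}, the expected logarithm of the probability in \eqref{cost} is at most
\[
Ct^2A-\big(\tfrac12\alpha-C\alpha^2-C\alpha/k\big)k^2L^{d-2}A+Cm^2V .
\]
Take $\alpha$ small, then $L^{d-2}$ much larger than $\eps^{-2}$, then $t$ large. This proves \eqref{cost} for $q\geq1/2$.

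For general $q>0$, some $\lceil1/q\rceil$ translates of $\calS$ cover half of the cubes, as one sees by choosing them at random. The left-hand side of \eqref{cost} is translation invariant, and it is subadditive in $\calS$ by FKG. The claim follows.

\paragraph{Step 2: low blocks are rare.}
Let $\lambda$ be the expected fraction of low blocks under $\nu$, and let $\rho=\nu(\delta_0)$. With $\eta=c_0/2C_1$, we claim that
\begin{equation}\label{rare}
\lambda\leq\eta\rho+\tau^2 .
\end{equation}
Suppose not. Let $q_R$ be the expected fraction of cubes of side $R$ that are crowded, and let $N_R=q_RR^{-d}$. Every low block lies in a crowded cube of side $R_*$, and hence in a maximal crowded cube. A maximal crowded cube of side $R$ contains at most $Cx_R^{d/(d-2)}$ low blocks, since its parent is not crowded. Therefore
\[
\lambda\leq CL^d\sum_RN_R\,x_R^{d/(d-2)} .
\]
Since $d\geq5$, we have $d/(d-2)<2$. As $x_R$ grows geometrically, some $R\leq1/m$ satisfies $L^dN_Rx_R^2\geq c\lambda$. For this $R$,
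\[
\rho\leq CL^dN_Rx_R^2,\qquad\log(e/q_R)\leq Ct^2,
\]
where we used $\lambda>\eta\rho$ and $\lambda>\tau^2$.

Let $Y$ be the set of crowded cubes of side $R$. Its entropy per site is at most $N_R\log(e/q_R)\leq CN_Rt^2$. Apply Lemma \ref{lem:dec}, with $w_y=0$ if all cubes of $y$ are crowded and $w_y=-\infty$ otherwise. Together with \eqref{cost}, this gives
\[
c\,\eps^2L^{d-2}N_Rx_R\,t^2=c\,q_Rm^2k^2\leq CN_Rt^2+CL^{d/2}N_Rx_R\,t .
\]
This is false if $L$ is large and $t$ is large given $L$. So \eqref{rare} holds.

\paragraph{Step 3: annealing.}
From now on the constants may depend on $\eps$ and $L$. Let $\bar\nu$ be the law of $\varphi$ under $\nu$, and let $I=V^{-1}\Ent(\bar\nu|\mu')$. We have $V\calG=\nu(\calU)-\E\,\Ent(\nu^\ee|\mu')$. Apply the entropy inequality to the law of $\ee$ given $\varphi$, and use \eqref{annealed} and \eqref{rare}. This gives
\begin{equation}\label{ann2}
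\calG\leq-\tfrac12c_0\rho-I+C_1\tau^2+C_1\rho',
\end{equation}
where $\rho'$ is the density of non-isolated contacts lying in blocks that are not low.

Let $B$ be a block that is not low and contains a non-isolated contact. Let $3B$ be the union of $B$ and the blocks touching it. We claim that, for $L$ large, the energy of the edges in $3B$ satisfies
\begin{equation}\label{energetic}
\calH_{3B}(\varphi)\geq(1-3\eps)\,\theta\,t^2/2\sigma^2 .
\end{equation}
Otherwise there are counterexamples with $L\to\infty$. The function $\varphi'=(\varphi-a)_+/t$ has energy at most $(1-3\eps)\theta/2\sigma^2$ in $3B$, and vanishes at two points within distance $R_0$. Let $\bar\varphi'$ be its average over $3B$. Since $B$ is not low, Poincar\'e's inequality gives $\bar\varphi'\geq1-\eps$. By the Sobolev--Poincar\'e inequality, $\varphi'-\bar\varphi'$ is bounded in $\ell^{2d/(d-2)}(3B)$.

A subsequential limit, centred at the contact, is then a function on $\Z^d$ that vanishes at two points $x,y$ and tends at infinity to a constant at least $1-\eps$. Its energy is at least $\frac12(1-\eps)^2\,\mathrm{cap}\{x,y\}$, and
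\[
\mathrm{cap}\{x,y\}=\frac{2}{\sigma^2+G(x,y)}\geq\frac{\theta}{\sigma^2}.
\]
This contradicts Fatou's lemma, and proves \eqref{energetic}.

Split the blocks into $4^d$ classes, within each of which the sets $3B$ are disjoint. By \eqref{grad}, the $\mu'$-probability that $j$ given blocks of a class all satisfy \eqref{energetic} is at most $(Cp(t)^{\theta(1-4\eps)})^j$. So the number $X$ of such blocks in a class satisfies
\[
\log\mu'(e^{sX})\leq Ce^sp(t)^{\theta(1-4\eps)}V\qquad\text{for all }s>0 .
\]
The entropy inequality, with $s$ a large constant, yields
\begin{equation}\label{pairs}
C_1\rho'\leq\tfrac12I+Cp(t)^{\theta(1-4\eps)} .
\end{equation}

Finally we show that
\begin{equation}\label{single}
c_0\rho+I\geq c\,p(t)^{1+\eps/2}.
\end{equation}
This is clear if $I\geq m^2$. Otherwise, the entropy inequality applied to $m^2|\varphi-t|^2/4$ gives $\nu((\varphi_x-t)^2)\leq C$ for every $x$.

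Condition on the field on the inner boundaries of all blocks. Under $\mu'$ the blocks become independent. The field at a central site $x$ of a block is then Gaussian, with variance between $(1-\eps/4)\sigma^2$ and $2\sigma^2$. Up to $o(1)$, the distance from its mean to $t$ is at most an average of the values $|\varphi_y-t|$ on the boundary. So, with $\nu$-probability at least $1/2$, this distance is at most $C$. In that case the conditional $\mu'$-probability of a contact at $x$ is at least $p(t)^{1+\eps/2}$.

Relative entropy with respect to a product measure is superadditive. Also, if an event has probabilities $q$ and $q'$ under two measures, then $c_0q$ plus the relative entropy of the first measure with respect to the second is at least $cq'$. Summing over the blocks proves \eqref{single}.

For small $\eps$ we have $\theta(1-4\eps)>1+\eps$. So \eqref{ann2}, \eqref{pairs} and \eqref{single} give \eqref{goal}.
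\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:half}
There is $M$ such that, if $0<\fq(h)<p(M)$, then $\nu_0(|\varphi_0|\leq M)\geq1/2$ for $N$ large.
\end{proposition}

\begin{proof}
Let $M$ be a large integer, and suppose that the conclusion fails. By symmetry and Lemma \ref{lem:torus}, $\nu_0(M\leq\varphi_0\leq\log N)\geq1/5$. Define $u_F\geq M$ by $p(u_F)=F$. Cover $[M,\log N]$ by the intervals $[j,j+1]$, with $j$ an integer in $[M,u_F)$, and by $[u_F,\log N]$. One of these intervals $[u,u']$ satisfies
\begin{equation}\label{band}
\nu_0(u\leq\varphi_0\leq u')\geq u^{-2}.
\end{equation}
We fix the parameters
\[
p=p(u),\qquad k=u/1000,\qquad v=u-10k,\qquad m^2=p^{1.1},\qquad\omega=10^{-7},
\]
and a power of two $r\in[p^{-0.45},2p^{-0.45})$. We take $\eps\leq\omega/5$ in Proposition \ref{prop:flat}. Then $p(k)=p^{10\omega}$ and $p(v-a)\leq p^{0.97}$. Since $d\geq5$,
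\begin{equation}\label{dim}
r^{-d/2}\leq m^2p^{0.025}.
\end{equation}

In this proof all cubes have side $r$. Let $\Pi$ be the orthogonal projection that subtracts from a field its average over each cube. By Poincar\'e's inequality, the covariance of $\Pi\varphi$ under $\mu$ has norm at most $Cr^2$. Its diagonal entries are at most $\sigma^2+Cr^{2-d}+o(1)$.

\paragraph{Step 1: most cubes are flat.}
Let $\lambda=c/r^2$ with $c$ small. Apply Lemma \ref{lem:comp} at height $v$, with
\[
\Phi=\lambda\sum_x\big(|\Pi(\varphi\vee v)_x|-3k\big)_+^2,\qquad\Phi'=3\lambda\sum_x\big(|\Pi\varphi_x|-k\big)_+^2,\qquad g_x(s)=6\lambda(|s|-k)_+^2 .
\]
Its hypothesis follows from $|\varphi_x\vee v-\varphi_x\vee X_x|\leq|X_x-v|$. The function $\sqrt{\Phi'/\lambda}$ is Lipschitz in $\Pi\varphi$, so Gaussian concentration gives
\[
\log\mu(e^{\Phi'})\leq C+2\mu(\Phi')\leq C+C\lambda p^{5\omega}V.
\]
By Jensen's inequality,
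\[
\nu_0(\Phi)/\lambda V\leq Cp^{5\omega}+Cr^2p^{0.97}\leq Cp^{5\omega}.
\]
The same bound holds for $-\varphi$. Call a cube \emph{flat} if both $(|\Pi(\varphi\vee v)_x|-3k)_+^2$ and $(|\Pi((-\varphi)\vee v)_x|-3k)_+^2$ have average at most $p^{3\omega}$ over it. The expected fraction of cubes that are not flat is at most $Cp^{2\omega}$.

\paragraph{Step 2: confining the whole field near $[u,u']$ is cheap.}
Put
\[
g_+(s)=(s-u'-7k)_+^2,\qquad g_-(s)=(u-8k-s)_+^2,\qquad g=g_++g_- .
\]
Let $y_B$ be the average of $\varphi\vee v$ over the cube $B$. Let $\calS_+$ be the set of flat cubes with $y_B\leq u'+4k$, and $\calS_-$ the set of flat cubes with $y_B\geq u-4k$.

On a cube of $\calS_+$, the average of $g_+(\varphi_x)$ is at most $p^{3\omega}$. On a cube of $\calS_-$, the sites with $\varphi_x\leq u-8k$ form a fraction at most $p^{3\omega}$. At all other sites $(-\varphi_x)\vee v=v$. Flatness then forces the average of $(-\varphi)\vee v$ to be at most $v+4k$, and so the average of $(-\varphi_x-v-7k)_+^2$ is at most $p^{3\omega}$. Hence the average of $g_-(\varphi_x)$ over such a cube is at most $Cu^2p^{3\omega}$.

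Let $q_\pm$ be the fraction of cubes that belong to $\calS_\pm$. Every flat cube is in $\calS_+\cup\calS_-$. In a flat cube outside $\calS_+\cap\calS_-$, the sites with $\varphi_x\in[u,u']$ form a fraction at most $p^{3\omega}$. By \eqref{band} and Step 1,
\[
\nu_0(q_++q_--1)\geq u^{-2}-Cp^{2\omega}\geq\tfrac12u^{-2}.
\]

Let $w=-m^2\sum_xg(\varphi_x)$ and $D=F-\Psi(w)\geq0$. Let $Y=(\calS_+,\calS_-)$, whose entropy per site is at most $Cr^{-d}$. Let $w_Y$ be the sum of $-m^2g_+(\varphi_x)$ over the sites in cubes of $\calS_+$ and of $-m^2g_-(\varphi_x)$ over the sites in cubes of $\calS_-$.

Apply Lemma \ref{lem:rear} with the non-decreasing functions $g_+$ and $-g_-$. A fraction $(q_++q_--1)_+$ of the sorted profiles carry both penalties, and the others have free energy at most $F$. So, for each value $y$ of $Y$,
\[
\Psi(w_y)\leq F-(q_++q_--1)D .
\]
On the other hand, by Lemma \ref{lem:dec} the mean of the left-hand side is at least $F-Cu^2m^2p^{3\omega}-Cr^{-d/2}$. With \eqref{dim}, we get $D\leq m^2p^{2\omega}$. Jensen's inequality gives $F\geq\Psi(w)-V^{-1}\nu_w(w)$, and therefore
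\begin{equation}\label{confined}
D\leq m^2p^{2\omega},\qquad\nu_w\big(g(\varphi_0)\big)\leq p^{2\omega}.
\end{equation}

\paragraph{Step 3: the confined field fluctuates no more than a free field.}
We show that
\begin{equation}\label{var}
V^{-1}\nu_w\big(|\Pi\varphi|^2\big)\leq\sigma^2+Cp^\omega .
\end{equation}
Let $\eta=p^\omega$ and $\lambda=c\eta/r^2$. For all $\varphi$ and $X$,
\[
0\leq\varphi_x\vee X_x-\varphi_x\leq(|X_x-v|-2k)_++\sqrt{g_-(\varphi_x)} .
\]
So Lemma \ref{lem:comp} applies at height $v$, with
\[
\Phi=\lambda|\Pi\varphi|^2-\frac{4\lambda}\eta\sum_xg_-(\varphi_x),\qquad\Phi'=\lambda(1+\eta)|\Pi\varphi|^2,\qquad g_x(s)=\frac{4\lambda}\eta(|s|-2k)_+^2 .
\]
The Gaussian formula for exponential moments of quadratic forms gives $\log\mu(e^{\Phi'})\leq\lambda(\sigma^2+C\eta)V$. Since $w\leq0$, Jensen's inequality gives $\Psi(\Phi)\geq F-D+V^{-1}\nu_w(\Phi)$. Hence
\[
V^{-1}\nu_w(\Phi)\leq D+\lambda(\sigma^2+C\eta)+C\lambda p^{10\omega}/\eta+Cp^{0.97}.
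\]
Dividing by $\lambda$ and using \eqref{confined}, we obtain \eqref{var}.

\paragraph{Step 4: conclusion.}
Let $t_x$ be the average of $\varphi$ over the cube containing $x$, rounded to a multiple of $p$. We encode the profile $t=(t_x)$ by one of its values and by the differences between neighbouring cubes along a spanning tree. By \eqref{energy}, these differences have mean square at most $Cr^2$. So the entropy of $t$ under $\nu_w$ is at most $Cu^2r^{-d}+o(1)$ per site.

Apply Lemma \ref{lem:dec} to $\nu_w$, with $Y=t$ and $w_t=-w-\frac{m^2}2\sum_x(\varphi_x-t_x)^2$. Then apply Lemma \ref{lem:rear} to the terms $m^2t_x\varphi_x$. Writing $\Psi_m(s)=\Psi(-\frac{m^2}2|\varphi-s|^2)$ for $s\in\R$, we get
\begin{align}
V^{-1}\sum_x\nu_w\big(\Psi_m(t_x)\big)&\geq F-D-\frac{m^2}2\big(\sigma^2+Cp^\omega\big)-Cur^{-d/2}\nonumber\\
&\geq F-\frac{m^2}2\big(\sigma^2+Cp^\omega\big),\label{lower}
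\end{align}
where we used \eqref{var}, \eqref{confined} and \eqref{dim}.

The function $g$ is convex. By \eqref{confined}, all but an expected fraction $p^{2\omega}$ of the sites have $t_x\in[u-8k-2,\,u'+7k+2]$. For such a site, $p^{1.1}\leq\tau(t_x)\leq\tau_0$ if $M$ is large. Here the lower bound comes from $p(t_x)$ if $u'=u+1$, and from $F=p$ if $u=u_F$. Proposition \ref{prop:flat} then gives
\[
\Psi_m(t_x)\leq F-\frac{m^2}2(\sigma^2+p^{4\eps}).
\]
At the other sites $\Psi_m(t_x)\leq F$. Comparing with \eqref{lower}, we find $p^{4\eps}\leq Cp^\omega$. Since $4\eps<\omega$ and $p\leq p(M)$, this is false for $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:prel} that $h_c>-\infty$, and the inequality $h_c\leq h_1$ is proved in Section \ref{sec:low}. Suppose that $h_c<h_1$, and let $h>h_c$ be close to $h_c$. By continuity, $0<\fq(h)<p(M)$.

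By Proposition \ref{prop:half} and \eqref{energy}, with $\nu_0$-probability at least $1/4$ we have $|e_0|\leq C$ and $|\varphi_y|\leq M+C$ for all $y\sim0$. On this event, the conditional probability of a contact at $0$ is bounded below. So $\partial_hF=\nu_0(\delta_0)\geq c$, with $c$ independent of $h$.

By convexity of $F$ in $h$ and Lemma \ref{lem:torus}, $\fq(h')\geq\fq(h)+c(h'-h)$ for all $h'\geq h$. It remains to let $h\downarrow h_c$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:shift} and \ref{thm:neg}, and of Corollary \ref{cor}}\label{sec:low}

Here $d\geq3$. Let $Q=(I+P)/(2+1/N)$, so that the covariance of $\mu$ is $(2+1/N)^{-1}\sum_{j\geq0}Q^j$. Splitting this series at $j=2n$, we write the field as an independent sum $\zeta+\psi$. The field $\zeta$ has range of dependence $2n$, and its covariance is non-negative and at most that of $\mu$. The field $\psi$ has the law of $Q^n\varphi$ under $\mu$. For $n$ large, and then $N$ large, the variance of $\psi_x$ is as small as we wish.

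Let $p_1(u)$ be the probability that a given site is a contact for the infinite volume free field with mean $u$. Let $p_2(u)$ be the same probability for a pair of neighbours. As $u\to\infty$,
\[
p_1(u)=p(u)^{1+o(1)},\qquad p_2(u)=p(u)^{\theta+o(1)} .
\]
Put $\xi_x=e^{be_x+h}-1$.

\begin{proposition}\label{prop:low}
There is $c>0$ such that, for $h$ in a compact set and $u$ large,
\[
\fq(h)\geq(e^\ell-1)\,p_1(u)+\frac12\sum_{x\sim0}\E(\xi_0\xi_x)\,p_2(u)-p(u)^{\theta+c}.
\]
\end{proposition}

\begin{proof}
Write $p=p(u)$. Moving the centre of the mass term in $\mu$ from $0$ to $u$ changes $F$ by $o(1)$. Indeed, both Gibbs measures have relative entropy $O(V)$, so $|\varphi_x|$ has mean $O(\sqrt N)$, and the two Hamiltonians differ by $O(V/\sqrt N)$ on average. By Jensen's inequality, it is therefore enough to bound from below the mean over $(\ee,\psi)$ of
\[
V^{-1}\log E_\zeta\prod_x(1+\xi_x\delta_x),\qquad\varphi=u+\psi+\zeta .
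\]

Fix $\eta>0$ small, then $n$ large, then $\eta'>0$ small. Call $x$ \emph{good} if $|\psi_x|\leq\eta u$ and $|be_x+h|\leq\eta'u^2$. For $u$ large, a site is bad with probability at most $p^{20}$. Removing the bad sites from the product therefore changes the mean by $O(p^5)$.

Expanding the product over the good sites gives a polymer partition function. The polymers are the sets $A$ of good sites that are connected by steps of length at most $2n$. Their weights are
\[
\mathsf w(A)=P_\zeta(\text{all sites of }A\text{ are contacts})\prod_{x\in A}\xi_x .
\]
We have $|\xi_x|\leq e^{\eta'u^2}$ on good sites, and the probability is at most $p^{c_n|A|}$ for some $c_n>0$.

Applying the Gaussian tail bound to the sum of $\zeta$ over at most three points of $A$, we see that the probability is also at most $p^{\kappa-C\eta}$. Here $\kappa=1$ for singletons, $\kappa=2/(1+G(x,y)/\sigma^2)$ for a pair $\{x,y\}$, and $\kappa=3/(1+2\pi_d)>\theta$ for larger sets. By transience, $G(x,y)/\sigma^2$ is bounded away from $\pi_d$ when $x\neq y$ are not neighbours.

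Hence, for $\eta'$ small, $\sum_{A\ni x}|\mathsf w(A)|e^{2|A|}\leq p^{1-C\eta}$ for every $x$. Moreover, the polymers other than singletons and pairs of neighbours contribute at most $p^{\theta+2c}$ to this sum. By the cluster expansion \cite{KP86}, the logarithm of the polymer partition function equals
\[
\sum_A\mathsf w(A)+O(p^{2-C\eta}V).
\]
Averaging the weights of singletons and of pairs of neighbours over $(\ee,\psi)$ gives the two main terms, up to $O(p^5)$. Since $\theta<2$, the claim follows.
\end{proof}

Letting $u\to\infty$ shows that $\fq\geq0$. If $\ell>0$, the first term dominates for $u$ large, so $h_c\leq h_1$.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
At $h=h_1$, Proposition \ref{prop:low} gives $\fq(h_1)\geq\frac12\chi p_2(u)-p(u)^{\theta+c}$. This is positive for $u$ large. By continuity, $h_c<h_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement combines Theorems \ref{thm:main} and \ref{thm:shift}. For the second, shift the environment by $s\,K*\mathbf 1_\Lambda$, with $s>0$. This has relative entropy at most $Cs^2|\Lambda|$. Away from the boundary, it increases $h$ by $bs\sum_xK(x)$. The entropy inequality and Theorem \ref{thm:main} give $\fa(h_c)\geq cs-Cs^2$, which is positive for small $s$. We conclude by continuity of $\fa$.
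\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
For the lower bound, let $\ell>0$ be small, and choose $u$ in Proposition \ref{prop:low} so that $p(u)^{\theta-1}=\ell^{1+\eps}$. This gives $\fq\geq\ell^{2\sigma^2+C\eps}$.

For the upper bound, the signs of $K$ give
\[
\log\E\,e^{\calU}\leq\sum_xY_x,\qquad Y_x=\ell\delta_x-c\,\delta_x\delta_{x+\mathbf i}.
\]
So $\fq=0$ for $\ell\leq0$. Let $\ell>0$ be small, and define $u$ by $p=p(u)=\ell^{1/(\theta-1)}$. Fix $\eps>0$, then $n$ large, then a power of two $L>4n+2$. Let $\T_L$ be the set of sites whose coordinates are multiples of $L$. By H\"older's inequality and translation invariance,
\[
VF\leq\log\mu\Big(\exp\Big(L^d\sum_{x\in\T_L}Y_x\Big)\Big).
\]
Given $\psi$, the terms of this sum are independent. The site $x$ contributes a factor at most $1+C'\ell q_1-c'q_2$. Here $q_1$ and $q_2$ are the conditional means of $\delta_x$ and $\delta_x\delta_{x+\mathbf i}$, and $C',c'$ depend on $L$. There are three cases.
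\begin{itemize}
\item If $|\psi_x|>u$, then $\ell q_1\leq\ell p^{1-\eps}=\ell^{2\sigma^2}p^{-\eps}$.

\item If $|\psi_x|\leq u$ and $|\psi_{x+\mathbf i}-\psi_x|\leq\eps u$, then $q_2\geq q_1^\theta p^{C\eps}$, because the covariance of $(\zeta_x,\zeta_{x+\mathbf i})$ is within $\eps$ of $G$. Maximizing over $q_1$ gives $C'\ell q_1-c'q_2\leq\ell^{2\sigma^2}p^{-C\eps}$.

\item Otherwise $|\psi_{x+\mathbf i}-\psi_x|>\eps u$, and the factor is at most $1+C'\ell$.
\end{itemize}
The functions $Q^n(x,\cdot)$, $x\in\T_L$, have disjoint supports and squared norms at most $Cn^{-d/2}$. The gradients of $\varphi$ have a covariance of bounded norm. So the Gaussian vector $(\psi_{x+\mathbf i}-\psi_x)_{x\in\T_L}$ has a covariance of norm at most $Cn^{-d/2}$. For $n$ large, the probability that $j$ given sites all fall in the third case is therefore at most $(Cp^{10})^j$. The sites of the third case thus contribute a factor at most $\exp(CC'\ell p^{10}V)$ on average.

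Altogether $\fq\leq\ell^{2\sigma^2-C\eps}$ for $\ell$ small. Since $\eps$ is arbitrary and $\ell=h-h_1$, the theorem follows.
\end{proof}

\end{document}
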